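\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\S{\mathbb{S}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\X{\mathfrak{X}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity of toric NC manifolds]{Rigidity and automorphisms of toric noncommutative manifolds}
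\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; 46L87, 46L40, 57S15}
\keywords{Toric noncommutative manifolds, Connes--Landi sphere, Automorphism groups, Gauge groups, Morita equivalence, Dirac operators}

\begin{document}

\begin{abstract}
We compute the automorphism group of the smooth algebra of the Connes--Landi 4-sphere. It is the semidirect product of the gauge group with a group of diffeomorphisms of the classical sphere, and this description holds exactly when the deformation parameter is irrational and not a Liouville number.

This is a special case of a rigidity theorem for toric noncommutative manifolds with arbitrary isotropy. For Diophantine deformation matrices, every isomorphism between two of them is an equivariant diffeomorphism followed by a gauge transformation, and the only obstruction to Morita rigidity is a curvature along the orbits. For actions with a fixed point, or on manifolds with vanishing first Betti number, we prove that the smooth algebra determines the manifold, the torus action and the deformation matrix modulo integers for all nondegenerate matrices, with no Diophantine condition.
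\end{abstract}

\maketitle

\section{Introduction}
A closed manifold $M$ with an action of a torus $\T^n$ can be deformed along any real skew-symmetric matrix $\theta$, as was shown by Rieffel \cite{Rie93a}. Connes and Landi \cite{CL01} found that spin geometry survives this deformation. The resulting toric noncommutative manifolds $M_\theta$, of which the 4-sphere $\S^4_\theta$ is the best known, have since been a testing ground for noncommutative differential geometry \cite{CD02}. Kaad and van Suijlekom \cite{KS18} split their Dirac operators into a part along the orbits and a part on the principal orbit space. Their larger aim was to understand geometrically the gauge degrees of freedom carried by the noncommutative algebra ({\it cf.} \cite{BMS16,Sui16}). All of these constructions start from the torus action. They leave open whether the action, or even the manifold, can be recovered from the algebra, and whether the algebra has symmetries besides the evident ones. The second question is basic for gauge theory, since in Connes' approach the automorphism group of the algebra is the symmetry group of the theory \cite{Con96,CC97}.

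In this paper we address both questions. For the 4-sphere we will show that
\begin{equation}\label{eq:sphere}
\Aut\big(C^\infty(\S^4_\theta)\big)=\G\rtimes\big(\Diff^{\T^2}(\S^4)\rtimes\Z/4\Z\big)
\end{equation}
if and only if $\theta$ is irrational and not a Liouville number. Here $\G$ is the gauge group of inner automorphisms and $\Diff^{\T^2}(\S^4)$ consists of the diffeomorphisms that commute with the torus. The symmetry group thus has the shape familiar from Einstein--Yang--Mills theory, except that the diffeomorphisms have to respect the orbits.

Our results apply to effective torus actions on all closed connected manifolds, whatever their isotropy groups. Call $\theta$ nondegenerate if $\theta k\notin\Z^n$ for every nonzero $k\in\Z^n$, and Diophantine if the distance from $\theta k$ to $\Z^n$ is bounded below by a negative power of $|k|$. Almost all matrices are Diophantine. For such matrices we prove that every $*$-isomorphism $C^\infty(N_\eta)\to C^\infty(M_\theta)$ has the form
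\begin{equation}\label{eq:main}
\Phi=\Ad(u)\circ\Psi,
\end{equation}
where $u$ is a unitary and $\Psi$ is induced by a diffeomorphism $M\to N$ that matches the torus actions and the matrices modulo integers (Theorem \ref{thm:iso}). The Diophantine condition is necessary for this, on every $M$ (Theorem \ref{thm:aut}). Nevertheless, if each of the two manifolds has a fixed point or vanishing first Betti number, then an isomorphism implies the existence of such a diffeomorphism for \emph{all} nondegenerate matrices (Theorem \ref{thm:all}). For the same class of manifolds and Diophantine matrices, Morita equivalence implies isomorphism (Corollary \ref{cor:morita}). Finally, for Diophantine $\theta$ every operator satisfying the first-order condition is a torus invariant differential operator plus left and right potentials (Theorem \ref{thm:dirac}). So the torus action behind the factorization in \cite{KS18} is intrinsic, and the invariance of the Dirac operator under it is automatic up to bounded terms.

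The closest earlier results concern noncommutative tori, where there is a single orbit. Equation \eqref{eq:main} for $M=N=\T^2$ is a theorem of Elliott \cite{Ell86}, and Kodaka \cite{Kod90} showed that it fails for certain Liouville numbers. The isomorphism problem for smooth noncommutative tori was studied in \cite{BCEN87}, and they were classified up to Morita equivalence by Elliott and Li \cite{EL07}, after work of Rieffel and Schwarz \cite{RS99,Sch98}. We borrow two ideas from this literature. One is the decomposition of a derivation into an invariant and an approximately inner part \cite{BEJ84}. The other is to carry the canonical derivations through an equivalence and view the result as a connection of constant curvature \cite{CR87,Ell86,Sch98,EL07}. There are related results for quantum affine spaces \cite{AC92} and for formal star products \cite{BW02}. What has to be added here is the control of small divisors near the singular orbits, the construction of a global diffeomorphism, and a substitute for the Diophantine condition. This substitute is the observation that the automorphisms $g_k$ of Equation \eqref{eq:basic} below commute with all derivations modulo inner ones, which allows us to recognize them inside the outer automorphism group.

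Two cases are not settled here: isomorphisms for non-Diophantine matrices, and Morita equivalences, when the orbits are nontrivial in real homology. In the second case rigidity is false, as noncommutative tori show.

\section{Derivations on toric noncommutative manifolds}

\subsection{The deformed algebra}
Let $M$ be a closed connected manifold with an effective smooth action of $\T^n=\R^n/\Z^n$, $n\geq2$, and let $\theta\in M_n(\R)$ be skew-symmetric. By the principal orbit theorem \cite{Bre72}, the union $M_0$ of the free orbits is open and dense, and $M_0/\T^n$ is connected. An element of $\T^n$ that fixes a point $x$ and acts trivially on $T_xM$ is trivial, because it is an isometry for an invariant metric.

For $\xi\in\R^n$ we put $\alpha_\xi(f)(x)=f((-\xi)\cdot x)$, and we let $\delta_\xi$ be the vector field generating $t\mapsto\alpha_{t\xi}$. A function is \emph{homogeneous of weight} $k\in\Z^n$ if $\alpha_\xi f=e^{2\pi i\inn{k,\xi}}f$ for all $\xi$. Every smooth function is a sum $f=\sum_kf_k$ of homogeneous ones, and the sequence $f_k$ is \emph{rapidly decreasing}: each of its $C^j$-norms decays faster than any power of $|k|$. A free orbit has a neighbourhood that is the product of $\T^n$ and a ball. Hence at a point of $M_0$ the invariant vector fields span the tangent space, and for each $k$ there is a function of weight $k$ that does not vanish there.

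\begin{defn}
The Fr\'echet $*$-algebra $\A=C^\infty(M_\theta)$ is the space $C^\infty(M)$ with complex conjugation as involution and with the product
\[
ab=\sum_{k,l\in\Z^n}\sigma(k,l)\,a_k\cdot b_l,\qquad\sigma(k,l)=e^{\pi i\inn{k,\theta l}}.
\]
We write $\A_k$ for the functions of weight $k$, and $\cZ=\A_0$.
\end{defn}

From now on a dot denotes the pointwise product and juxtaposition the deformed one. The same formula turns the smooth sections of an equivariant vector bundle $F$ into an $\A$-bimodule $\Gamma(F)_\theta$, and it deforms hermitian metrics and the wedge product of forms. For $c$ of weight $k$ we have
\begin{equation}\label{eq:basic}
ca=c\cdot\gamma_k(a),\qquad ac=c\cdot\gamma_k^{-1}(a),\qquad ca=g_k(a)c,
\end{equation}
where $\gamma_k=\alpha_{-\theta k/2}$ and $g_k=\alpha_{-\theta k}$. The map $E:\A\to\cZ$, $a\mapsto a_0$, satisfies $E(ab)=E(ba)$ and $E(a^*a)=\sum_k|a_k|^2$. On forms it is a graded trace that commutes with $d$.

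Let $W_k$ be the generating unitaries of the noncommutative torus $C(\T^n_\theta)$, with $W_kW_l=\sigma(k,l)W_{k+l}$. The map $a\mapsto\sum_ka_k\otimes W_k$ identifies $\A$ with the smooth maps $M\to C(\T^n_\theta)$ that are invariant under the diagonal action, which is the picture used in \cite{CD02,KS18}. We write $\|a\|_j$ for the $C^j$-norm of this map. These norms define the topology of $\A$ and are submultiplicative up to constants, and $\|\cdot\|_0$ is the norm of the $C^*$-algebra $C(M_\theta)$. The picture shows that $\A$ is stable under holomorphic functional calculus. All isomorphisms below are $*$-isomorphisms. They preserve $C^*$-norms, so they are continuous by the closed graph theorem.

\begin{defn}
Put $\epsilon(k)=\dist(\theta k,\Z^n)$. We call $\theta$ \emph{nondegenerate} if $\epsilon(k)>0$ for all $k\neq0$, and \emph{Diophantine} if there is a $C>0$ with $\epsilon(k)\geq C^{-1}|k|^{-C}$ for all $k\neq0$.
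\end{defn}

Almost every $\theta$ is Diophantine by the Borel--Cantelli lemma. For $n=2$ the condition says that $\theta_{12}$ is irrational and not a Liouville number.

\begin{lma}\label{l:centre}
If $\theta$ is nondegenerate, then
\[
\A_k=\{c\in\A\mid ca=g_k(a)c\text{ for all }a\in\A\}.
\]
In particular, $\cZ$ is the centre of $\A$.
\end{lma}
\begin{proof}
The right-hand side is closed and $\alpha$-invariant, and it contains $\A_k$ by Equation \eqref{eq:basic}. Let $c\neq0$ be an element of it of weight $l$. Then $c\cdot\gamma_l^{-1}(g_la-g_ka)=0$ for all $a$. Since $c$ is nonzero on some free orbit, $\theta(l-k)\in\Z^n$, and so $l=k$.
\end{proof}

\begin{defn}
The action is \emph{inessential} if every closed invariant 1-form on $M$ vanishes on the vector fields $\delta_\xi$.
\end{defn}

The value of such a form on $\delta_\xi$ is constant, by Cartan's formula. So the action is inessential when it has a fixed point, and also when $b_1(M)=0$. For an inessential action, contracting with the $\delta_\xi$ shows that all closed invariant forms of positive degree vanish along the orbits. Applying the definition to $u^{-1}\cdot du$ shows that there are no homogeneous unitaries $u$ of nonzero weight.

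\subsection{Geometric isomorphisms}
Let $N$, $\T^{n'}$, $\eta$ be a second set of data and put $\B=C^\infty(N_\eta)$. Suppose that $n'=n$, and that $\phi:M\to N$ is a diffeomorphism and $\rho\in GL_n(\Z)$ a matrix such that
\begin{equation}\label{eq:equiv}
\phi(\xi\cdot x)=(\rho\xi)\cdot\phi(x),\qquad\beta:=\eta-\rho\theta\rho^t\in M_n(\Z).
\end{equation}
The sign $q(k)=(-1)^{\sum_{i<j}\beta_{ij}k_ik_j}$ satisfies $q(k+l)=(-1)^{\inn{k,\beta l}}q(k)q(l)$. Hence
\[
\Psi:\B\to\A,\qquad\Psi(b)=\sum_kq(k)\,b_k\circ\phi
\]
is an isomorphism. We call such isomorphisms \emph{geometric}.

\begin{lma}\label{l:geom}
An isomorphism $\Psi:\B\to\A$ is geometric if and only if there is a $\rho\in GL_n(\Z)$ with $\Psi\circ\alpha_{\rho\xi}=\alpha_\xi\circ\Psi$ for all $\xi\in\R^n$.
\end{lma}
\begin{proof}
The condition is clearly necessary. If it holds, $\Psi$ maps weight $k$ to weight $\rho^tk$. For any two weights there are functions of these weights with nonzero product, so comparing commutation relations shows that $\eta-\rho\theta\rho^t$ is integral. Then $b\mapsto\sum_kq(k)\Psi(b_k)$ is an isomorphism for the pointwise products. It is therefore the pullback along a diffeomorphism, which satisfies Equation \eqref{eq:equiv}.
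\end{proof}

So the geometric automorphisms of $\A$ form a group, which we denote by $\D_\theta(M)$. Those with $\rho=1$ form the group $\Diff^{\T^n}(M)$ of equivariant diffeomorphisms.

\subsection{Derivations}
We write $\ad(c)(a)=ca-ac$. Invariant vector fields are derivations of $\A$, and the next result says that there are essentially no other outer ones. The singular orbits do not contribute.

\begin{prop}\label{p:der}
Let $\theta$ be nondegenerate, let $F$ be an equivariant vector bundle and let $\delta:\A\to\Gamma(F)_\theta$ be a continuous derivation. There are a unique invariant section $X$ of $TM\otimes F$ and unique sections $c_k$ of $F$ of weight $k$ such that
\[
\delta(a)=X(a)+\sum_{k\neq0}\ad(c_k)(a),\qquad a\in\A.
\]
The sequence $\epsilon(k)c_k$ is rapidly decreasing. In particular, if $\theta$ is Diophantine then $\delta=X+\ad(c)$ for some $c\in\Gamma(F)$.
\end{prop}
\begin{proof}
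Put $\delta^{(k)}=\int_{\T^n}e^{-2\pi i\inn{k,\xi}}\alpha_\xi\delta\alpha_{-\xi}\,d\xi$. This is a continuous derivation which raises weights by $k$. For fixed $a$ the map $\xi\mapsto\alpha_\xi\delta\alpha_{-\xi}(a)$ is smooth, so $\delta^{(k)}(a)$ is rapidly decreasing with sum $\delta(a)$. Writing out the Leibniz rule for homogeneous $a,b$ and using continuity, we obtain
\begin{equation}\label{eq:twisted}
\delta^{(k)}(a\cdot b)=\delta^{(k)}(a)\cdot\gamma_k(b)+\gamma_k^{-1}(a)\cdot\delta^{(k)}(b),\qquad a,b\in C^\infty(M).
\end{equation}
Thus $X=\delta^{(0)}$ is an invariant vector field with values in $F$.

Let $k\neq0$ and put $\partial a=\gamma_k(a)-\gamma_k^{-1}(a)$. The left-hand side of Equation \eqref{eq:twisted} is symmetric in $a$ and $b$, so
\begin{equation}\label{eq:koszul}
\delta^{(k)}(a)\cdot\partial b=\delta^{(k)}(b)\cdot\partial a.
\end{equation}
By Equation \eqref{eq:basic} we are looking for a section $c_k$ with $\delta^{(k)}(a)=c_k\cdot\partial a$ for all $a$. The functions $\partial a$ have no common zero on $M_0$. So $c_k$ is unique, it suffices to construct it near each point $x$, and it will have weight $k$.

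Let $h\in\T^n$ be the class of $\theta k$. If $h\cdot x\neq x$, then $\partial a(x)\neq0$ for some $a$ and we take $c_k=\delta^{(k)}(a)/\partial a$. Suppose that $h\cdot x=x$. If $dh_x-1$ had rank at most one, the orthogonal map $dh_x$ would have square one. Then $h^2=1$, contrary to nondegeneracy. Since $d(\partial a)_x$ ranges over the image of the transpose of $dh_x-1$, there are real functions $a_1,a_2$ such that $y_1=\partial a_1$ and $y_2=\partial a_2$ are part of a coordinate system centred at $x$. Equation \eqref{eq:koszul} shows that $\delta^{(k)}(a_1)$ vanishes where $y_1=0$ and $y_2\neq0$, hence on the hypersurface $y_1=0$. By Hadamard's lemma $\delta^{(k)}(a_1)=c_k\cdot y_1$ with $c_k$ smooth near $x$, and Equation \eqref{eq:koszul} then gives $\delta^{(k)}(a)=c_k\cdot\partial a$ for all $a$.

It remains to estimate $c_k$ near a given point $x$. Finite sums of homogeneous functions are dense, so there are homogeneous functions $z_1,\ldots,z_s$, of weights $l_1,\ldots,l_s$, that embed $M$ in $\C^s$. Let $J$ be the set of $j$ for which $z_j(x)\neq0$ or $dz_j(x)\neq0$. An element of $\T^n$ on which the characters $l_j$, $j\in J$, are trivial fixes $x$ and acts trivially on $T_xM$. These characters therefore generate $\Z^n$. Consequently there is a constant $C$ such that for every $k$ some $j\in J$ satisfies
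\[
|\sin(\pi\inn{k,\theta l_j})|\geq C^{-1}\epsilon(k).
\]
For this $j$ we use the two identities
\begin{align*}
\delta^{(k)}(z_j)&=2i\sin(\pi\inn{k,\theta l_j})\,c_k\cdot z_j,\\
\delta^{(k)}(\bar z_j)&=-2i\sin(\pi\inn{k,\theta l_j})\,c_k\cdot\bar z_j.
\end{align*}
They bound each $C^m$-norm of $\epsilon(k)c_k\cdot\operatorname{Re}z_j$ and of $\epsilon(k)c_k\cdot\operatorname{Im}z_j$ by a rapidly decreasing sequence. One of the real functions $\operatorname{Re}z_j$, $\operatorname{Im}z_j$, say $y$, has nonzero value or nonzero differential at $x$. By Hadamard's lemma there is a neighbourhood $U$ of $x$ such that $\|c\|_{C^m(U)}\leq C_m\|c\cdot y\|_{C^{m+1}}$ for all $m$ and all smooth sections $c$. As $J$ is finite, $\epsilon(k)c_k$ is rapidly decreasing near $x$. Compactness of $M$ ends the proof.
\end{proof}

\begin{corl}\label{c:commute}
Let $\theta$ be nondegenerate. For every $l\in\Z^n$ and every continuous derivation $\delta$ of $\A$, the derivation $g_l\delta g_l^{-1}-\delta$ is inner.
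\end{corl}
\begin{proof}
It equals $\sum_{k\neq0}(e^{2\pi i\inn{l,\theta k}}-1)\ad(c_k)$, and the coefficients are bounded by a constant times $\epsilon(k)$.
\end{proof}

Let $\X(M)$ denote the Lie algebra of real \emph{invariant} vector fields on $M$.

\begin{lma}\label{l:lie}
The centre of $\X(M)$ is $\{\delta_\xi\mid\xi\in\R^n\}$.
\end{lma}
\begin{proof}
The $\delta_\xi$ are central. Let $X$ be central. For a real invariant function $f$ we have $0=[X,f\delta_\xi]=X(f)\delta_\xi$. So on $M_0$ the field $X$ is tangent to the orbits, and $X=\delta_\kappa$ for an invariant function $\kappa:M_0\to\R^n$. For $X'\in\X(M)$ we get $0=[X',X]=\delta_{X'(\kappa)}$. Hence $\kappa$ is locally constant, and it is constant because $M_0/\T^n$ is connected.
\end{proof}

\section{Morita equivalences of toric noncommutative manifolds}
We keep the notation $\A=C^\infty(M_\theta)$ and $\B=C^\infty(N_\eta)$.

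\begin{ass}
In this section the matrices $\theta$ and $\eta$ are nondegenerate.
\end{ass}

A \emph{Morita equivalence} is a $\B$-$\A$-bimodule $\E=p\A^r$, where $p\in M_r(\A)$ is a full projection and the left action is an isomorphism $\B\to pM_r(\A)p$. It has the inner products $e^*f\in\A$ and $ef^*\in\B$, which isomorphisms of equivalences are required to preserve. By fullness there are $e_i\in\E$ with $\sum_ie_i^*e_i=1$. The map $a\mapsto(e_iae_j^*)$ identifies $\A$ with a full corner of a matrix algebra over $\B$, so the roles of $\A$ and $\B$ are symmetric. The bimodule endomorphisms of $\E$ form the centre of either algebra. We use this to identify both centres with $\cZ$, and hence to identify the two orbit spaces.

Here is the basic example. Let $L$ be an equivariant hermitian line bundle on $M$ and choose homogeneous sections $s_1,\ldots,s_r$ with $\sum_i|s_i|^2=1$. Then $\Gamma(L)_\theta$ is a Morita equivalence from $\A$ to itself, with projection $(s_i^*s_j)$. For an isomorphism $\Psi:\B\to\A$ we write ${}_\Psi\Gamma(L)_\theta$ for this module with $\B$ acting through $\Psi$. We let $\C_k$ be the trivial line bundle whose constant sections have weight $k$.

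\subsection{The curvature of an equivalence}
\begin{defn}
A \emph{lift} of a pair $(Y,X)\in\X(N)\times\X(M)$ is a linear map $\nabla:\E\to\E$ such that
\begin{align*}
\nabla(bea)&=Y(b)ea+b\nabla(e)a+beX(a),\\
X(e^*f)&=\nabla(e)^*f+e^*\nabla(f).
\end{align*}
We call $\E$ \emph{differentiable} if every $X\in\X(M)$ and every $Y\in\X(N)$ occurs in a pair that has a lift.
\end{defn}

These rules imply $Y(ef^*)=\nabla(e)f^*+e\nabla(f)^*$, so the notion is symmetric in $\A$ and $\B$.

\begin{lma}\label{l:lift}
If $\theta$ and $\eta$ are Diophantine, every Morita equivalence is differentiable. For a differentiable equivalence, the pairs with a lift form the graph of a Lie algebra isomorphism $\X(M)\to\X(N)$, and lifts are unique up to adding an imaginary element of $\cZ$. This isomorphism sends $\delta_\xi$ to $\delta_{\rho\xi}$ for a linear isomorphism $\rho:\R^n\to\R^{n'}$.
\end{lma}
\begin{proof}
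For $X\in\X(M)$ the map $b\mapsto[p\circ X,b]$ is a continuous $*$-derivation of $\B$. If $\eta$ is Diophantine, it equals $Y+\ad(c)$ by Proposition \ref{p:der}, with $Y$ real and $c^*=-c$. Then $p\circ X-c$ is a lift of $(Y,X)$. The first claim follows by symmetry.

Lifts of $(Y,X)$ and $(Y',X)$ differ by a right linear map, that is, by a skew-adjoint $c\in\B$, and $Y-Y'=\ad(c)$. Averaging this identity over the torus gives $Y=Y'$, so $c$ is central. Likewise $Y$ determines $X$. The commutator of two lifts is a lift of the commutators, and the last claim follows from Lemma \ref{l:lie}.
\end{proof}

Let $\E$ be differentiable and put $\Tr=E\circ\tr$ on matrices of functions or forms. The usual computations with a graded trace show that $\Tr(p)$ is a positive constant and that
\[
\omega=\frac{1}{2\pi i\Tr(p)}\Tr(p\,dp\,dp)
\]
is a real closed invariant 2-form on $M$. We call it the \emph{curvature} of $\E$, and we call $\E$ \emph{flat} if $\omega(\delta_\xi,\delta_\zeta)=0$ for all $\xi,\zeta$. If the action on $M$ is inessential, $\E$ is automatically flat.

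Each $X\in\X(M)$ has a unique lift $\nabla_X=p\circ X+h_X$, with $h_X\in pM_r(\A)p$, such that $\Tr(h_X)=0$. These lifts satisfy
\begin{equation}\label{eq:curv}
[\nabla_X,\nabla_{X'}]-\nabla_{[X,X']}=2\pi i\,\omega(X,X').
\end{equation}
Indeed, the left-hand side lifts $(0,0)$, so it is central and determined by its trace. The terms containing $h$ have trace zero, because $\Tr([p\circ X,h])=X(\Tr h)$. The remaining term is $p[X(p),X'(p)]$.

\begin{prop}\label{p:action}
Let $\E$ be differentiable and flat. Then $\rho\in GL_n(\Z)$, and there is a smooth action $V$ of $\R^n$ on $\E$, generated by lifts, such that
\begin{equation}\label{eq:cov}
V_\xi(bea)=\alpha_{\rho\xi}(b)V_\xi(e)\alpha_\xi(a),\qquad V_\xi(e)^*V_\xi(f)=\alpha_\xi(e^*f).
\end{equation}
For $m\in\Z^n$ the operator $V_m$ is a unitary $u_m\in\cZ$. If the 1-forms $\omega(\delta_\xi,\cdot)$ are exact, we can arrange that $u_m=1$ for all $m$.
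\end{prop}
\begin{proof}
The lift of $\delta_\xi$ is the restriction to $\E$ of the operator $\delta_\xi+H$ on $\A^r$, where $H=[p,\delta_\xi(p)]+h_{\delta_\xi}$. This operator commutes with $p$. It generates the group $V_{t\xi}=w(t)\alpha_{t\xi}$, where $w$ solves $w'(t)=w(t)\alpha_{t\xi}(H)$, $w(0)=1$; the Dyson series for $w$ converges in every norm $\|\cdot\|_j$. Equation \eqref{eq:cov} follows by differentiation. Integrating Equation \eqref{eq:curv} gives
\begin{equation}\label{eq:conj}
V_\xi\nabla_XV_\xi^{-1}=\nabla_X+2\pi i\,\omega(\delta_\xi,X).
\end{equation}
By flatness the one-parameter groups commute and define an action of $\R^n$.

For $m\in\Z^n$ the operator $V_m$ is right linear, so it is a unitary $u_m\in\B$. It commutes with all $V_\xi$, so it is torus invariant and hence central. Therefore $\alpha_{\rho m}=\Ad(u_m)$ is trivial and $\rho m\in\Z^n$. The symmetric argument shows that $\rho(\Z^n)=\Z^n$.

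Equation \eqref{eq:conj} now reads $u_m^{-1}\cdot du_m=-2\pi i\,\omega(\delta_m,\cdot)$. Suppose that $\omega(\delta_\xi,\cdot)=d\inn{\mu,\xi}$ for a function $\mu:M\to\R^n$, which we may take invariant. Then $u_me^{2\pi i\inn{\mu,m}}$ is constant on $M$ and multiplicative in $m$. After adding a constant to $\mu$ it equals one, and we replace $V_\xi$ by $e^{2\pi i\inn{\mu,\xi}}V_\xi$.
\end{proof}

\subsection{Flat equivalences}
We can now recover the classical geometry from the bimodule.

\begin{thm}\label{thm:flat}
Let $\E$ be a differentiable Morita equivalence with curvature $\omega$.
\begin{enumerate}
\item If $\E$ is flat, there is a geometric isomorphism $\Psi:\B\to\A$, whose matrix is the matrix $\rho$ of Lemma \ref{l:lift}.
\item If the 1-forms $\omega(\delta_\xi,\cdot)$ are exact, then $\E\cong{}_\Psi\Gamma(L)_\theta$ for such a $\Psi$ and an equivariant hermitian line bundle $L$. The pair $(\Psi,L)$ is unique up to the replacements $(g_k\circ\Psi,L\otimes\C_k)$, $k\in\Z^n$.
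\end{enumerate}
\end{thm}
\begin{proof}
The hypothesis of (2) implies flatness, as the forms have invariant primitives. So in both cases we have the action $V$ of Proposition \ref{p:action}. Let $U\subset M$ be open and invariant. We call $e\in\E$ a \emph{frame} over $U$ if $e^*e=1$ on $U$ and
\[
V_\xi(e)=e\exp(2\pi i\inn{\lambda_e,\xi})
\]
for a smooth invariant function $\lambda_e:M\to\R^n$.

Frames exist near every orbit $O$. Indeed, choose an invariant $\mu:M\to\R^n$ with $u_m=\exp(2\pi i\inn{\mu,m})$ on an invariant neighbourhood of $O$. On elements supported in this neighbourhood, $\exp(-2\pi i\inn{\mu,\xi})V_\xi$ is an action of $\T^n$. By fullness there is such an element $f$ with $E(f^*f)\neq0$ on $O$. Its Fourier components satisfy $E(f^*f)=\sum_kf_k^*f_k$, so one of the invariant functions $f_k^*f_k$ is positive on $O$. Multiplying $f_k$ by a suitable invariant function gives a frame $e$ near $O$, with $\lambda_e=k+\mu$.

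For a frame $e$, both $z=e^*e$ and $z'=ee^*$ are invariant, so they lie in $\cZ$. From $z'e=ez$ we get $(z'-z)z=(z'-z)z'=0$, and therefore $z'=z$. It follows that
\[
\Psi_e(b)=e^*be
\]
is a $\cZ$-linear isomorphism between the ideals of $\B$ and $\A$ of functions with compact support over $U$. Its inverse is $a\mapsto eae^*$. By Equation \eqref{eq:cov} it intertwines $\alpha_{\rho\xi}$ with $\alpha_\xi$.

Let $e'$ be a second frame over $U$ and put $w=e^*e'$. Over $U$ the element $w$ is unitary, $e'=ew$, and $\alpha_\xi(w)=w\exp(2\pi i\inn{k,\xi})$ with $k=\lambda_{e'}-\lambda_e$. As $\alpha$ is periodic, $k$ is integer valued and locally constant on $U$. So Equation \eqref{eq:basic} gives
\[
\Psi_{e'}(b)=w^*\Psi_e(b)w=g_{-k}(\Psi_e(b)).
\]
For an invariant function $\lambda:M\to\R^n$, let $g_\lambda$ be the pullback along the equivariant diffeomorphism $x\mapsto(\theta\lambda(x))\cdot x$. It is a $\cZ$-linear automorphism of $\A$, and for constant $\lambda=k$ it is $g_k$. We have shown that $g_{\lambda_e}\circ\Psi_e$ does not depend on the frame. By means of an invariant partition of unity these maps, and their inverses, glue to an isomorphism $\Psi:\B\to\A$ that intertwines $\alpha_{\rho\xi}$ with $\alpha_\xi$. By Lemma \ref{l:geom} it is geometric. This proves (1).

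In case (2) we take $u_m=1$ and $\mu=0$. We then have a finite cover by sets $U_i$ with frames $e_i$ of constant weights $k_i\in\Z^n$. The functions $w_{ij}=e_i^*e_j$ have weight $k_j-k_i$ and satisfy $w_{ij}w_{jl}=w_{il}$ on triple overlaps. Since
\[
\sigma(k_j-k_i,k_l-k_j)\,\s\sigma(k_i,k_l)=\sigma(k_i,k_j)\,\sigma(k_j,k_l),
\]
the functions $t_{ij}=\sigma(k_i,k_j)w_{ij}$ form a cocycle for the pointwise product. It defines an equivariant hermitian line bundle $L$ with unit sections $s_i$ of weight $k_i$ over $U_i$, related by $s_j=s_i\cdot t_{ij}=s_iw_{ij}$. The rule $e_ia\mapsto s_ia$ therefore defines a unitary isomorphism of right modules $\E\to\Gamma(L)_\theta$. It respects the left actions, because over $U_i$
\[
be_i=e_i\,g_{-k_i}(\Psi(b)),\qquad\Psi(b)s_i=s_i\,g_{-k_i}(\Psi(b)).
\]

Finally, on ${}_\Psi\Gamma(L)_\theta$ the torus action on sections is generated by lifts, and the construction applied to this action returns $(\Psi,L)$. By Lemma \ref{l:lift}, two torus actions generated by lifts differ by a factor $\exp(2\pi i\inn{k,\xi})$ with $k$ an invariant function. Periodicity forces $k$ to be a constant in $\Z^n$. Adding $k$ to all weights replaces $(\Psi,L)$ by $(g_k\circ\Psi,L\otimes\C_k)$.
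\end{proof}

Combining this with Lemma \ref{l:lift} we obtain:

\begin{corl}\label{cor:morita}
Let $\theta$ and $\eta$ be Diophantine and let the action on $M$ be inessential. If $C^\infty(N_\eta)$ and $C^\infty(M_\theta)$ are Morita equivalent, there is a geometric isomorphism between them. If $b_1(M)=0$, every Morita equivalence has the form ${}_\Psi\Gamma(L)_\theta$.
\end{corl}

The hypothesis on the action cannot be dropped. For $M=\T^2$, the Morita equivalence between the parameters $\theta$ and $-1/\theta$ \cite{RS99} is not flat.

\section{Isomorphisms of toric noncommutative manifolds}
An isomorphism $\Phi:\B\to\A$ gives the equivalence ${}_\Phi\A$, and we call $\Phi$ differentiable when this equivalence is. This means that conjugation by $\Phi$ matches the derivations $Y+\ad(c)$ of $\B$ with the derivations $X+\ad(c)$ of $\A$. To remove the line bundle in Theorem \ref{thm:flat} we use the invariance of K-theory under deformation ({\it cf.} \cite{Rie93b}).

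\begin{lma}\label{l:K}
\begin{enumerate}
\item If $L$ is an equivariant line bundle and $\Gamma(L)_\theta\cong\A$ as right modules, then $L\cong\C_k$ for some $k$.
\item Let $x\in M_0$ and let $\tau$ be the trace $a\mapsto E(a)(x)$. If the action is inessential, then $\tau(K_0(C(M_\theta)))=\Z$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\mathcal T$ be the algebra of sections of the field $t\mapsto C(\T^n_{t\theta})$ over $[0,1]$. The fixed point algebra $\mathcal C$ of $C(M)\otimes\mathcal T$ has the algebras $C(M_{t\theta})$ as fibres. Since $\mathcal T$ contains homogeneous unitaries of all weights, $\mathcal C$ is a full corner in $(C(M)\otimes\mathcal T)\rtimes\T^n$. This crossed product arises from $C([0,1])\otimes(C(M)\rtimes\T^n)$ by $n$ successive crossed products by $\Z$. The Pimsner--Voiculescu sequence \cite{PV80} and the five lemma show that each evaluation $K_0(\mathcal C)\to K_0(C(M_{t\theta}))$ is an isomorphism. Hence $K^0(M)\cong K_0(C(M_\theta))$, compatibly with restriction to a free orbit.

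(1) The projections $(s_i^*s_j)$, formed with the matrices $t\theta$, define a projection over $\mathcal C$. So our isomorphism sends $[L]$ to $[\Gamma(L)_\theta]=[1]$. Thus $[L]=[1]$, $c_1(L)=0$, and $L$ is trivial as a line bundle. Take a unitary connection on $L$ with trivial holonomy. Its translates under the connected group $\T^n$ differ from it by exact forms, so their average is an invariant connection with trivial holonomy. The torus acts on its line of parallel sections by a character, whence $L\cong\C_k$.

(2) Restriction to the orbit of $x$ vanishes on real cohomology in positive degrees, and the Chern character is injective on $K^0(\T^n)$. So the image of $K^0(M)$ in $K^0(\T^n)$ is $\Z[1]$. The same then holds for the image of $K_0(C(M_\theta))$ in $K_0(C(\T^n_\theta))$, and $\tau$ factors through this restriction.
\end{proof}

\begin{thm}\label{thm:iso}
Let $\theta$ and $\eta$ be Diophantine. Every isomorphism $\Phi:C^\infty(N_\eta)\to C^\infty(M_\theta)$ has the form
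\[
\Phi=\Ad(u)\circ\Psi,
\]
with $u\in C^\infty(M_\theta)$ unitary and $\Psi$ geometric. The same holds for differentiable isomorphisms when $\theta$ and $\eta$ are only nondegenerate.
\end{thm}
\begin{proof}
In both cases ${}_\Phi\A$ is differentiable. Its curvature vanishes, because $p=1$. By Theorem \ref{thm:flat} it is isomorphic to some ${}_\Psi\Gamma(L)_\theta$. By Lemma \ref{l:K} we have $L\cong\C_k$, and after changing the pair $(\Psi,L)$ we may assume that $k=0$. An isomorphism ${}_\Psi\A\to{}_\Phi\A$ is left multiplication by a unitary $u$, and $\Phi(b)u=u\Psi(b)$.
\end{proof}

\subsection{Arbitrary nondegenerate matrices}
Without the Diophantine condition an isomorphism need not be differentiable. We will instead apply Theorem \ref{thm:iso} to the automorphisms $g_k$ of one algebra, regarded as automorphisms of the other.

\begin{thm}\label{thm:all}
Let $\theta$ and $\eta$ be nondegenerate and let the actions on $M$ and $N$ be inessential. Then $C^\infty(M_\theta)$ and $C^\infty(N_\eta)$ are isomorphic if and only if $n=n'$ and there are a diffeomorphism $\phi:M\to N$ and a matrix $\rho\in GL_n(\Z)$ such that
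\[
\phi(\xi\cdot x)=(\rho\xi)\cdot\phi(x),\qquad\eta\equiv\rho\theta\rho^t\mod M_n(\Z).
\]
\end{thm}
\begin{proof}
The condition is sufficient, since it gives a geometric isomorphism. Conversely, use an isomorphism to identify $\B$ with $\A$. The algebra $\A$ then has a second family of spectral subspaces $\B_m$, $m\in\Z^{n'}$, and a second family of automorphisms, which we denote by $g'_m$.

\emph{Step 1: each $g'_m$ is equal to some $g_k$ modulo inner automorphisms.}
By Corollary \ref{c:commute} for $\B$, the automorphism $g'_m$ commutes with every $X\in\X(M)$ modulo inner derivations. So it is a differentiable automorphism of $\A$ with $\rho=1$. By Theorem \ref{thm:iso} we have $g'_m=\Ad(w)\circ\Psi$, with $w$ unitary and $\Psi\in\Diff^{\T^n}(M)$. Lemma \ref{l:centre} for $\B$ gives
\[
w^*\B_m=\{c\in\A\mid ca=\Psi(a)c\text{ for all }a\in\A\}.
\]
The right-hand side is closed and $\alpha$-invariant. If $c$ is an element of it of weight $k$, then Equation \eqref{eq:basic} shows that $\Psi(a)=g_k(a)$ on the invariant open set $\{c\neq0\}$, for all $a$. Let $U_k$ be the union of these sets. The $U_k$ are pairwise disjoint, by nondegeneracy and the density of $M_0$. For $b\in\B_m$ the element $b^*b$ is central, so that
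\[
b^*b=E\big((w^*b)^*(w^*b)\big)=\sum_k|(w^*b)_k|^2.
\]
On each free orbit of $N$ some such $b^*b$ is nonzero. Hence the images of the $U_k$ in the common orbit space cover the connected dense subset $N_0/\T^{n'}$. One of the $U_k$ is therefore dense, and $\Psi=g_k$.

By symmetry the $g_k$ and the $g'_m$ define the same subgroup of $\Out(\A)$. If $g_k=\Ad(u)$, then $u\in\A_k$ by Lemma \ref{l:centre}, and $k=0$ because the action is inessential. The same holds for the $g'_m$. We conclude that there are an isomorphism $R:\Z^{n'}\to\Z^n$ and unitaries $w_m$ with
\[
g'_m=\Ad(w_m)\circ g_{Rm},\qquad\B_m=w_m\A_{Rm}.
\]

\emph{Step 2: the $w_m$ can be chosen to form a cocycle.}
Since $m\mapsto g'_m$ is a homomorphism, we have
\[
w_m\,g_{Rm}(w_l)=z(m,l)\,w_{m+l}
\]
for a 2-cocycle $z$ on $\Z^n$ with values in the unitary group $\U(\cZ)$. For $a\in\A_{Rm}$ and $a'\in\A_{Rl}$ this gives $(w_ma)(w_la')=z(m,l)w_{m+l}aa'$. Comparing the commutation relation of $a,a'$ with that of $w_ma,w_la'$, we find that
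\[
\kappa:=z(m,l)z(l,m)^{-1}=w_m\,g_{Rm}(w_l)\,g_{Rl}(w_m)^*\,w_l^*
\]
is the constant $\exp\big(2\pi i(\inn{m,\eta l}-\inn{Rm,\theta Rl})\big)$. We claim that $\kappa=1$.

Let $\tau$ be as in Lemma \ref{l:K}, extended to matrices. For a piecewise smooth path $v$ of unitary matrices put $\Delta(v)=\frac1{2\pi i}\int\tau(v^*\dot v)\,dt$. This is the determinant of de la Harpe and Skandalis \cite{HS84}. It is additive under pointwise products of paths, and on loops it takes values in $\tau(K_0(C(M_\theta)))=\Z$. With $\xi=-\theta Rm$ and $\zeta=-\theta Rl$, the path
\[
v(t)=w_m\,\alpha_{t\xi}(w_l)\,\alpha_{t\zeta}(w_m)^*\,w_l^*,\qquad0\leq t\leq1,
\]
joins the commutator $w_mw_lw_m^*w_l^*$ to $\kappa$, and
\[
2\pi i\,\Delta(v)=\tau\big(w_l^*\delta_\xi(w_l)\big)-\tau\big(w_m^*\delta_\zeta(w_m)\big).
\]
For any unitary $w\in\A$ the invariant 1-form $E(w^*dw)$ is closed. As the action is inessential, $\Delta(v)=0$. Rotating $w_m\oplus1$ into $1\oplus w_m$ joins the commutator to the identity in $M_2(\A)$ by a path of commutators, on which $\Delta$ also vanishes. If $\kappa=e^{2\pi is}$, we close these paths to a loop with the scalars $e^{2\pi its}\oplus1$ and obtain $s\in\Z$. This proves the claim.

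So $z$ is symmetric. It defines an abelian extension of the free abelian group $\Z^n$, which splits. After multiplying the $w_m$ by central unitaries we may assume that $z=1$.

\emph{Step 3: the isomorphism.}
Each $w_m$ is now a product of $O(|m|)$ translates, under $\alpha$, of finitely many fixed unitaries. The Leibniz rule gives $\|w_m\|_j=O(|m|^j)$. Hence, writing $b_m$ for the component of $b$ in $\B_m$, the formulas
\[
a\mapsto\sum_mw_m\,a_{Rm},\qquad b\mapsto\sum_mw_m^*\,b_m
\]
define continuous and mutually inverse maps between $\A$ and $\B$. The first one is multiplicative because $z=1$, and it preserves adjoints because $w_{-m}=g_{-Rm}(w_m)^*$. It maps $\A_{Rm}$ onto $\B_m$. By Lemma \ref{l:geom} its inverse is geometric, with $\rho=R^t$.
\end{proof}

\begin{rem}
Theorem \ref{thm:all} applies to all simply connected manifolds and to all manifolds with nonzero Euler characteristic. For example, the links of $z_1^2+z_2^2+z_3^2+z_4^3+z_5^{6j-1}=0$ realize all smooth structures on $\S^7$ \cite{Bri66}. They carry effective 2-torus actions, coming from the weighted circle action and the rotations of $(z_1,z_2)$. For irrational parameters, two of their deformations can only be isomorphic if the underlying homotopy spheres are diffeomorphic.
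\end{rem}

\subsection{The automorphism group}
Let $\G$ be the gauge group of inner automorphisms $\Ad(u)$, with $u\in\A$ unitary. It acts fibrewise in the bundle picture of \cite{Sui16}. Let $\Lambda\subset\Z^n$ be the group of weights of homogeneous unitaries.

\begin{thm}\label{thm:aut}
We have $\Aut(C^\infty(M_\theta))=\G\cdot\D_\theta(M)$ if and only if $\theta$ is Diophantine. In that case
\[
\Out\big(C^\infty(M_\theta)\big)\cong\D_\theta(M)/\{g_k\mid k\in\Lambda\},
\]
and for an inessential action $\Aut(C^\infty(M_\theta))=\G\rtimes\D_\theta(M)$.
\end{thm}
\begin{proof}
Let $\theta$ be Diophantine. By Theorem \ref{thm:iso} we only have to compute $\G\cap\D_\theta(M)$. If $\Ad(u)$ is geometric, it conjugates $\delta_\xi$ to some $\delta_\zeta$, and it also conjugates it to $\delta_\xi+\ad(u\delta_\xi(u^*))$. So $u\delta_\xi(u^*)$ is central, and $\alpha_\xi(u)=u\exp(2\pi i\inn{k,\xi})$ for an invariant function $k$. By periodicity $k$ is a constant in $\Z^n$. Thus $k\in\Lambda$ and $\Ad(u)=g_k$. Conversely, $g_k$ is inner for $k\in\Lambda$. For an inessential action $\Lambda=0$.

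Now suppose that $\theta$ is not Diophantine. Fix a free orbit with a product neighbourhood, and an invariant cutoff function $\psi$ supported there and equal to one on the orbit. Let $\chi_k$ be the character of weight $k$ on this neighbourhood and put $c_k=\psi\cdot\chi_k$.

Assume first that $\theta$ is degenerate, and choose $k\neq0$ with $\theta k\in2\Z^n$. Then $c_k$ is central and $\sigma$ descends to $\Z^n/\Z k$. So every diffeomorphism that commutes with the kernel of the character $k$ is an automorphism of $\A$. This applies to the flow of $\operatorname{Re}(c_k)\delta_\xi$, where $\inn{k,\xi}\neq0$. On our orbit the flow induces, through $\chi_k$, a flow on the circle that has fixed points and is not the identity. It therefore maps $c_k$ to a function that is not homogeneous. But elements of $\G\cdot\D_\theta(M)$ send central homogeneous functions to homogeneous ones.

Assume next that $\theta$ is nondegenerate. There is then a sequence $k_\nu$ with $|k_\nu|$ strictly increasing and $\epsilon(k_\nu)\leq|k_\nu|^{-\nu}$. Passing to a subsequence, we find $\xi$ with $|\inn{k_\nu,\xi}|\geq1$ for all $\nu$. Put $b_\nu=c_{k_\nu}+c_{k_\nu}^*$ and $u_\nu=e^{ib_\nu}$. Functions whose weights are multiples of $k_\nu$ multiply pointwise. So $\|b_\nu\|_j$ and $\|e^{itb_\nu}\|_j$, for $|t|\leq1$, are $O(|k_\nu|^j)$. By Equation \eqref{eq:basic}, every $c$ of weight $k$ satisfies
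\begin{equation}\label{eq:small}
\|\ad(c)(a)\|_j=\|(g_ka-a)c\|_j\leq C_j\,\epsilon(k)\,\|c\|_j\,\|a\|_{j+1}.
\end{equation}
Integrating along $t\mapsto\Ad(e^{itb_\nu})$, we see that $\Ad(u_\nu^{\pm1})-\mathrm{id}$ tends to zero as an operator from $\|\cdot\|_{j+1}$ to $\|\cdot\|_j$, for each $j$.

We pass to a further subsequence, chosen inductively, and put $v_\nu=u_\nu\cdots u_1$, $v_0=1$. Inner automorphisms are bounded for each $\|\cdot\|_j$, so we can arrange that
\[
\|\Ad(v_\nu^{\pm1})a-\Ad(v_{\nu-1}^{\pm1})a\|_j\leq2^{-\nu}\|a\|_{j+1},\qquad j\leq\nu.
\]
By Equation \eqref{eq:small} we can also arrange that $r_\nu=iv_{\nu-1}^*[\delta_\xi(b_\nu),v_{\nu-1}]$ satisfies $\|r_\nu\|_\nu\leq2^{-\nu}$. Then $\Ad(v_\nu)$ converges to an automorphism $\Phi$, and $r=\sum_\nu r_\nu$ lies in $\A$. From
\[
v_\nu^*\delta_\xi(v_\nu)=v_{\nu-1}^*\delta_\xi(v_{\nu-1})+i\delta_\xi(b_\nu)+r_\nu
\]
we obtain
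\[
\Phi^{-1}\delta_\xi\Phi=\delta_\xi+\ad(r)+\sum_\nu\ad(i\delta_\xi(b_\nu)).
\]
In the decomposition of Proposition \ref{p:der}, the coefficient of weight $k_\nu$ of this derivation is $r_{k_\nu}-2\pi\inn{k_\nu,\xi}c_{k_\nu}$, where $r_{k_\nu}$ is the Fourier component of $r$. It does not tend to zero. If $\Phi$ belonged to $\G\cdot\D_\theta(M)$, the derivation would have the form $\delta_\zeta+\ad(c)$ with $c\in\A$, and the coefficients would be rapidly decreasing.
\end{proof}

\begin{corl}
Equation \eqref{eq:sphere} holds when $\theta=\theta_{12}$ is irrational and not a Liouville number. For all other $\theta$, the algebra $C^\infty(\S^4_\theta)$ has automorphisms outside $\G\cdot\D_\theta(\S^4)$.
\end{corl}
\begin{proof}
The torus acts on the points $(a,b,x)\in\S^4\subset\C^2\times\R$ by rotating $a$ and $b$, so it has fixed points. By Theorem \ref{thm:aut} it remains to compute $\D_\theta(\S^4)$ for irrational $\theta$. A matrix $\rho$ as in Equation \eqref{eq:equiv} permutes the two isotropy circles, so it is a signed permutation matrix. Since $\rho\theta\rho^t=\det(\rho)\theta$, we must have $\det\rho=1$ and $\beta=0$. These matrices form a cyclic group of order four, which is realized by the powers of $(a,b,x)\mapsto(\bar b,a,x)$.
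\end{proof}

\subsection{Dirac operators}
Having found the symmetries, we close by determining the operators on which they act. Let $S$ be an equivariant vector bundle, for instance the spinor bundle of an equivariant spin$^c$ structure. A section $c$ of $\End(S)$ acts on $\Gamma(S)$ from the left and from the right by
\[
\ell(c)s=\sum_{k,l}\sigma(k,l)\,c_k\cdot s_l,\qquad r(c)s=\sum_{k,l}\sigma(l,k)\,c_k\cdot s_l.
\]
For scalar $c$ these are the two actions of $\A$ on $\Gamma(S)_\theta$.

\begin{thm}\label{thm:dirac}
Let $\theta$ be Diophantine. Let $D$ be a continuous operator on $\Gamma(S)$ that satisfies the first-order condition $[[D,\ell(a)],r(b)]=0$ for all $a,b\in\A$. Then
\[
D=D_0+\ell(c)+r(c')
\]
for a torus invariant differential operator $D_0$ of order at most one and sections $c,c'$ of $\End(S)$.
\end{thm}
\begin{proof}
Let $P$ be a continuous operator that commutes with all $r(b)$. As in Equation \eqref{eq:twisted}, its component of weight $k$ satisfies $P^{(k)}(a\cdot s)=\gamma_k(a)\cdot P^{(k)}(s)$. So $P^{(k)}\gamma_k^{-1}$ is a bundle endomorphism $c_k$ of weight $k$, and $P^{(k)}=\ell(c_k)$. Evaluating on finitely many homogeneous sections that span every fibre shows that $c_k$ is rapidly decreasing. Thus $P=\ell(c)$ for a unique section $c$. The same holds with left and right exchanged.

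It follows that $[D,\ell(a)]=\ell(\delta(a))$ for a derivation $\delta:\A\to\Gamma(\End(S))_\theta$, which is continuous by the closed graph theorem. Proposition \ref{p:der} gives $\delta=X+\ad(c)$, with $X$ an invariant section of $TM\otimes\End(S)$. By averaging we find an invariant differential operator $D_0$ with $[D_0,a]=X(a)$ for the pointwise action, and then $[D_0,\ell(a)]=\ell(X(a))$. So $D-D_0-\ell(c)$ commutes with all $\ell(a)$ and has the form $r(c')$.
\end{proof}

\begin{rem}
Suppose that $S$ is a spinor bundle and that the symbol of $D_0$ is Clifford multiplication for a Riemannian metric. This metric is invariant, and $D$ differs by bounded potentials from the Connes--Landi Dirac operator whose factorization is studied in \cite{KS18}. By Theorem \ref{thm:iso}, any other presentation of $\A$ as a toric noncommutative manifold with Diophantine matrix has the same torus action up to a gauge transformation and a change of basis. The vertical and horizontal directions of that factorization are therefore determined by the algebra and the metric, up to gauge.
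\end{rem}

\begin{thebibliography}{BCEN87}
\bibitem[AC92]{AC92} J.~Alev and M.~Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra 20 (1992), 1787--1802.
\bibitem[BCEN87]{BCEN87} B.~Brenken, J.~Cuntz, G.~A. Elliott and R.~Nest, \emph{On the classification of noncommutative tori, III}, Contemp. Math. 62 (1987), 503--526.
\bibitem[BEJ84]{BEJ84} O.~Bratteli, G.~A. Elliott and P.~E.~T. Jorgensen, \emph{Decomposition of unbounded derivations into invariant and approximately inner parts}, J. Reine Angew. Math. 346 (1984), 166--193.
\bibitem[BMS16]{BMS16} S.~Brain, B.~Mesland and W.~D. van Suijlekom, \emph{Gauge theory for spectral triples and the unbounded Kasparov product}, J. Noncommut. Geom. 10 (2016), 135--206.
\bibitem[Bre72]{Bre72} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem[Bri66]{Bri66} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966), 1--14.
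\bibitem[BW02]{BW02} H.~Bursztyn and S.~Waldmann, \emph{The characteristic classes of Morita equivalent star products on symplectic manifolds}, Comm. Math. Phys. 228 (2002), 103--121.
\bibitem[CC97]{CC97} A.~H. Chamseddine and A.~Connes, \emph{The spectral action principle}, Comm. Math. Phys. 186 (1997), 731--750.
\bibitem[CD02]{CD02} A.~Connes and M.~Dubois-Violette, \emph{Noncommutative finite-dimensional manifolds I. Spherical manifolds and related examples}, Comm. Math. Phys. 230 (2002), 539--579.
\bibitem[CL01]{CL01} A.~Connes and G.~Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001), 141--159.
\bibitem[Con96]{Con96} A.~Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. 182 (1996), 155--176.
\bibitem[CR87]{CR87} A.~Connes and M.~A. Rieffel, \emph{Yang--Mills for non-commutative two-tori}, Contemp. Math. 62 (1987), 237--266.
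\bibitem[EL07]{EL07} G.~A. Elliott and H.~Li, \emph{Morita equivalence of smooth noncommutative tori}, Acta Math. 199 (2007), 1--27.
\bibitem[Ell86]{Ell86} G.~A. Elliott, \emph{The diffeomorphism group of the irrational rotation $C^*$-algebra}, C. R. Math. Rep. Acad. Sci. Canada 8 (1986), 329--334.
\bibitem[HS84]{HS84} P.~de la Harpe and G.~Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984), 241--260.
\bibitem[Kod90]{Kod90} K.~Kodaka, \emph{A diffeomorphism of an irrational rotation $C^*$-algebra by a non-generic rotation}, J. Operator Theory 23 (1990), 73--79.
\bibitem[KS18]{KS18} J.~Kaad and W.~D. van Suijlekom, \emph{Factorization of Dirac operators on toric noncommutative manifolds}, arXiv:1803.08921.
\bibitem[PV80]{PV80} M.~Pimsner and D.~Voiculescu, \emph{Exact sequences for K-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory 4 (1980), 93--118.
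\bibitem[Rie93a]{Rie93a} M.~A. Rieffel, \emph{Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. 106 (1993), no.~506.
\bibitem[Rie93b]{Rie93b} M.~A. Rieffel, \emph{K-groups of $C^*$-algebras deformed by actions of $\R^d$}, J. Funct. Anal. 116 (1993), 199--214.
\bibitem[RS99]{RS99} M.~A. Rieffel and A.~Schwarz, \emph{Morita equivalence of multidimensional noncommutative tori}, Internat. J. Math. 10 (1999), 289--299.
\bibitem[Sch98]{Sch98} A.~Schwarz, \emph{Morita equivalence and duality}, Nuclear Phys. B 534 (1998), 720--738.
\bibitem[Sui16]{Sui16} W.~D. van Suijlekom, \emph{Localizing gauge theories from noncommutative geometry}, Adv. Math. 290 (2016), 682--708.
\end{thebibliography}

\end{document}
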